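\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clh}{{\scriptstyle\bf H}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ff}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm{E}}
\newcommand{\efg}{{\mathrm{E}}_{\FF}G}
\newcommand{\epg}{{\mathrm{E}}_{\PP}G}
\newcommand{\hf}{{\clh\FF}}
\newcommand{\hp}{{\clh\PP}}
\newcommand{\HP}[1]{{\clh}_{#1}\PP}
\newcommand{\HF}[1]{{\clh}_{#1}\FF}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}

\title[Stabilizers of prime power order]{On contractible spaces with
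stabilizers of prime power order: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\FF$ for the class of finite groups and $\PP$ for the class of
groups of prime power order. Leary and Nucinkis determined when $\epg$
has a finite-dimensional model, and proved that
$\FF\subsetneq\HP1\subsetneq\HF1$, that $\hf=\hp$, and that $\FF$ and
$\PP$ have the same relative cohomology. We give a short,
self-contained proof of these results. The statement about $\epg$
comes from counting elements, the inclusion $\FF\subseteq\HP1$ from
one mapping telescope on a product of spheres, and the inequality
$\HP1\neq\HF1$ from a direct sum of copies of $S_3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a class $\ff$ of groups, closed under isomorphism and passage to
subgroups. A model for the classifying space $\E_\ff G$ is a
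$G$-CW-complex in which each subgroup belonging to $\ff$ has a
contractible fixed point set, and no other subgroup fixes a point.
Two classes concern us here: the class $\FF$ of finite groups, and the
class $\PP$ of groups of prime power order, including the trivial
group.

One may ask less of a $G$-CW-complex, namely that it be contractible
and that its stabilizers lie in $\ff$. The groups $G$ having a
finite-dimensional complex of this kind form Kropholler's class
$\clh_1\ff$. The class $\clh\ff$ is the smallest class
$\mathcal X\supseteq\ff$ with
$\clh_1\mathcal X\subseteq\mathcal X$~\cite{k1}.

Leary and Nucinkis~\cite{ln} showed that the two requirements differ
sharply for $\PP$: every finite group lies in $\HP1$, yet only those
in $\PP$ have a finite-dimensional $\epg$. They also showed that
$\HP1\neq\HF1$ and $\hf=\hp$. Their proof of the statement about
$\epg$ reduces to a simple group and then compares its cohomology with
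that of a Sylow subgroup; they record Segev's observation that one can
instead quote Frobenius' normal $p$-complement theorem. To put finite
groups in $\HP1$ they induct over subgroups, replacing simplices by
joins as in Kropholler and Mislin~\cite{km}. Later constructions, by
Hambleton and Yal\c{c}\i n~\cite[Section~2]{hy} and by Knudsen and
Weinberger~\cite[Section~3]{kw}, give more control over the complex,
and rely on projectivity theorems, the Eilenberg swindle and successive
cell attachments. Finally, $\HP1$ is separated from $\HF1$ in~\cite{ln}
using spherical buildings and Quillen's theorem on posets of
$p$-subgroups.

We reprove these results at full strength, assuming nothing
from~\cite{ln}. For $\epg$ we need neither simple groups nor any form
of transfer: a finite-dimensional model forces each prime divisor of
$|G|$ to account for half of the elements of $G$. For
$\FF\subseteq\HP1$ we need no induction, since a product of spheres
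disposes of all the unwanted stabilizers at once. For $\HP1\neq\HF1$
the building is replaced by the boundary of a cross-polytope. The
individual tools are classical, and remarks after the proofs say where
they come from.

The last section treats relative cohomology. There the original
argument is already very short, and we include it only so that all the
results announced in the abstract of~\cite{ln} are proved here.

\medskip
\section{Finite-dimensional classifying spaces for $\PP$}
\medskip

\begin{theorem}\label{thm:epg}
For a finite group $G$, a finite-dimensional model for $\epg$ exists
precisely when $G\in\PP$.
\end{theorem}

\noindent{\sl Proof.} When $G\in\PP$, a point is a model. Conversely,
let $X$ be a finite-dimensional model and let $p$ be a prime dividing
$|G|$.

If $I$ is a non-trivial $p$-subgroup, then $N_G(I)$ is a $p$-group.
For a subgroup $C\leq N_G(I)$ of prime order $q\neq p$ would act on the
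contractible complex $X^I$, and would do so freely because
$CI\notin\PP$. Then $X^I/C$ would be a finite-dimensional $K(C,1)$,
whereas $C$ has non-zero cohomology in every even degree.

Distinct Sylow $p$-subgroups meet trivially. Otherwise, choose two of
them, $P\neq Q$, with $I=P\cap Q\neq 1$ as large as possible, and let
$R$ be a Sylow $p$-subgroup containing the $p$-group $N_G(I)$.
Normalizers of proper subgroups grow in $p$-groups, so
$R\cap P\supseteq N_P(I)\supsetneq I$, and hence $R=P$. By symmetry
$R=Q$, which is absurd.

A Sylow $p$-subgroup $P$ is therefore its own normalizer, and its
$[G:P]$ conjugates contain
$$[G:P]\,(|P|-1)\;\geq\;|G|/2$$
non-identity elements. If this held for two different primes, there
would be no room in $G$ for the identity. So $G\in\PP$. \qed

\begin{remark}
The facts about normalizers and Sylow intersections are also steps in
the proof of~\cite[Theorem~2.1]{ln}. The final count makes the rest of
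that proof unnecessary. It is borrowed from the classical study of
minimal non-abelian and minimal non-nilpotent
groups~\cite{mm,schmidt}.
\end{remark}

\begin{corollary}
An arbitrary group $G$ has a finite-dimensional $\epg$ if and only if
it has a finite-dimensional $\efg$ and all its finite subgroups lie
in~$\PP$.
\end{corollary}

\noindent{\sl Proof.} A model for $\epg$ is a model for $\E_\PP H$ for
each $H\leq G$. If it is finite-dimensional, Theorem~\ref{thm:epg} puts
every finite $H$ in $\PP$. Once all finite subgroups lie in $\PP$, the
definitions of $\epg$ and $\efg$ coincide. \qed

\medskip
\section{The hierarchies built on $\FF$ and $\PP$}
\medskip

\begin{proposition}\label{prop:sphere}
A finite group $H\notin\PP$ has a linear action on a sphere $S_H$,
without a global fixed point, for which there is an $H$-map
$f_H:S_H\to S_H$ that is null-homotopic as a map of spaces.
\end{proposition}

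\noindent{\sl Proof.} Let $S=S_H$ be the unit sphere in the space of
functions $H\to\C$ with sum zero, on which $H$ acts by left
translation. Its dimension $d$ is odd, and $S^H$ is empty. Each Sylow
subgroup $P$ is proper, and so is the stabilizer of a point of $S$:
subtract from the indicator function of $P$ its mean, and normalize.
Choose one such orbit for each prime dividing $|H|$, and let $O$ be
their union. The lengths of these orbits have greatest common
divisor~$1$, so there is an $H$-invariant function $m:O\to\Z$ with
$\sum_{x\in O}m(x)=-1$.

Choose $0<\epsilon<\pi/2$ so that the closed balls $B_x\subset S$ of
angular radius $\epsilon$ about the points $x\in O$ are disjoint. Use
polar coordinates
$$e_x(t,v)=(\cos t)\,x+(\sin t)\,v,$$
where $t$ is real and $v$ ranges over the equator $S^{d-1}$ with
pole~$x$. Let $f=f_H$ be the identity outside the balls, and on $B_x$
put
$$f\bigl(e_x(t,v)\bigr)=
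e_x\bigl(t-m(x)\pi(1-t/\epsilon),\,v\bigr),
\qquad 0\leq t\leq\epsilon.$$
The right-hand side is $\pm x$, independently of $v$, at $t=0$, and it
is $e_x(\epsilon,v)$ at $t=\epsilon$. Thus $f$ is continuous and
piecewise smooth. It is an $H$-map because
$he_x(t,v)=e_{hx}(t,hv)$.

The volume form $\omega$ of $S$ is $\sin^{d-1}t\,dt\wedge dv$ in these
coordinates. As $d$ is odd, $\sin^{d-1}$ has period $\pi$, and so
$$\int_{B_x}f^*\omega
=\vol(S^{d-1})\int_{-m(x)\pi}^{\epsilon}\sin^{d-1}\theta\,d\theta
=\vol(B_x)+m(x)\vol(S).$$
Hence $\deg f=1+\sum_x m(x)=0$, and $f$ is null-homotopic by Hopf's
degree theorem. \qed

\begin{proposition}\label{prop:finite}
Every finite group $G$ lies in $\HP1$.
\end{proposition}

\noindent{\sl Proof.} For each subgroup $H\leq G$ not in $\PP$, form
the coinduced space
$$M_H=\{\phi:G\to S_H\;\mid\;\phi(hg)=h\phi(g)
\text{ for all }h\in H,\ g\in G\},$$
with $G$-action $(\gamma\phi)(g)=\phi(g\gamma)$. This is a product of
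$[G:H]$ copies of $S_H$. Evaluation at $1$ is an $H$-map
$M_H\to S_H$, so $H$ fixes no point of $M_H$. Consequently all
stabilizers in the $G$-space
$$M=\prod_{H\leq G,\ H\notin\PP}M_H$$
lie in $\PP$. Composing with $f_H$ in each factor gives a $G$-map
$F:M\to M$. As a map of spaces $F$ is a product of copies of the maps
$f_H$, so it is null-homotopic.

A closed manifold with a smooth action of a finite group has an
equivariant triangulation~\cite{illman}. Thus $M$ is a finite
$G$-CW-complex, and after a $G$-homotopy we may take $F$ to be
cellular. The mapping telescope $X$ of
$$M\stackrel{F}{\longrightarrow}M\stackrel{F}{\longrightarrow}M
\stackrel{F}{\longrightarrow}\cdots$$
is then a $G$-CW-complex of dimension $\dim M+1$, with the same
stabilizers as $M$. Each finite stage of $X$ is null-homotopic in the
next, so $X$ is contractible by Whitehead's theorem. \qed

\begin{remark}
Telescopes of degree zero maps were used by Conner and Floyd~\cite{cf}
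for cyclic groups. Proposition~\ref{prop:sphere} appears
in~\cite[Section~3]{ivf}, where it is attributed to Oliver, and we have
only condensed that construction into a formula. Coinduction is
familiar from Serre's theorem on virtual cohomological
dimension~\cite[VIII.3]{brown}. Here it takes the place of the
induction and the join construction in~\cite[Proposition~3.1]{ln}.
That proposition applies also to infinite groups, a generality which is
not needed for Theorem~\ref{thm:hier}.
\end{remark}

The lower bound below uses two standard facts. By Smith's
theorem~\cite[VII.10.5]{brown}, if $T$ is a finite $2$-group and $X$ is
a finite-dimensional mod-$2$ acyclic $T$-CW-complex, then $X^T$ is
mod-$2$ acyclic, and in particular non-empty. By the nerve lemma, if a
CW-complex is covered by finitely many subcomplexes, all of whose
non-empty intersections are mod-$2$ acyclic, then it has the mod-$2$
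homology of the nerve of the cover (see~\cite[VII.4]{brown}, with
coefficients in $\F_2$). We write $S_3$ for the symmetric group of
order six.

\begin{proposition}\label{prop:bound}
Let $n\geq1$. If $X$ is a finite-dimensional contractible
$(S_3)^n$-CW-complex with stabilizers in $\PP$, then $\dim X\geq n$.
\end{proposition}

\noindent{\sl Proof.} Choose two distinct transpositions in each
factor, and let $U$ be the union of their $2n$ fixed point sets. Two
from the same factor generate $S_3\notin\PP$, so have no common fixed
point. Any chosen from distinct factors generate a $2$-group, so their
common fixed point set is mod-$2$ acyclic. The nerve of this cover of
$U$ is therefore a join of $n$ two-point sets, which is an
$(n-1)$-sphere. Hence
$$H_n(X,U;\F_2)\cong\widetilde H_{n-1}(U;\F_2)\cong\F_2,$$
and $X$ has an $n$-cell. \qed

\begin{remark}
For earlier dimension bounds from Smith theory and nerves of fixed
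point sets, see \cite{segev,ivf,abjlms,ln}. The use of commuting
families, which makes the nerve a join, is taken from Bridson's
bootstrap lemma for actions on CAT(0) spaces~\cite{bridson}.
\end{remark}

\begin{theorem}\label{thm:hier}
The classes $\FF$ and $\PP$ satisfy:
\begin{enumerate}
\item $\FF\subsetneq\HP1$;
\item $\HP1\subsetneq\HF1$;
\item $\hf=\hp$.
\end{enumerate}
\end{theorem}

\noindent{\sl Proof.} The inclusion in (1) is
Proposition~\ref{prop:finite}, and it is strict because $\Z$ acts
freely on the line. Part (3) follows, since $\PP\subseteq\FF$ and
$\FF\subseteq\HP1\subseteq\hp$.

The inclusion in (2) is clear. Let $G$ be the restricted direct product
of countably many copies of $S_3$, and let $G_n$ be the product of the
first $n$ factors. Proposition~\ref{prop:bound}, applied to every
$G_n$, shows that $G\notin\HP1$. On the other hand, $G$ acts with
finite stabilizers on the usual coset graph, which has vertex set
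$\coprod_n G/G_n$ and an edge from each $gG_n$ to $gG_{n+1}$. This
graph is connected because $G=\bigcup_nG_n$. It has no circuits
because each vertex has just one neighbour with larger $n$. So it is a
tree, and $G\in\HF1$. \qed

\medskip
\section{Relative cohomology}
\medskip

Let $G$ be any group, let $\ff$ be $\FF$ or $\PP$, and let $\Delta$ be
the disjoint union of the $G$-sets $G/H$ over the subgroups $H\in\ff$.
A surjection of $G$-modules is {\sl $\ff$-split} if it splits over each
such $H$. The {\sl $\ff$-projective} modules are the direct summands of
modules $N\otimes\Z\Delta$. The groups $\ff H^*(G;-)$ are obtained by
applying $\Hom_G(\,\cdot\,,-)$ to a resolution of $\Z$ by
$\ff$-projectives whose constituent short exact sequences are
$\ff$-split~\cite{nucinkis}.

A module $M$ is $\ff$-projective exactly when every $\ff$-split
surjection onto $M$ splits. Indeed, $N\otimes\Z\Delta$ is a sum of
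modules induced from subgroups in $\ff$, so by adjunction maps out of
it lift through $\ff$-split surjections, and the same then holds for
its summands. For the converse, use the $\ff$-split surjection
$M\otimes\Z\Delta\to M$.

\begin{theorem}
The classes $\FF$ and $\PP$ determine the same split surjections and
the same relative projectives. In particular
$\FF H^*(G;-)=\PP H^*(G;-)$.
\end{theorem}

\noindent{\sl Proof.} We follow~\cite[Theorem~4.1]{ln}. By the
preceding paragraph, it is enough to show that a $\PP$-split surjection
$\pi:B\to C$ splits over each non-trivial finite subgroup $H$. The
integers $n$ such that $n\cdot\mathrm{id}_C=\pi s$ for some $H$-map
$s:C\to B$ form an ideal. If $\sigma$ splits $\pi$ over a Sylow
subgroup $P$ of $H$, then $s=\sum_{hP\in H/P}h\sigma h^{-1}$ shows that
this ideal contains $[H:P]$. These indices have greatest common
divisor~$1$, so the ideal contains~$1$. \qed

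\end{document}
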